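\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{OldTheorem}{Theorem}
\renewcommand{\theOldTheorem}{\Alph{OldTheorem}}
\newtheorem{lemma}{Lemma}

\def\ZR{\ensuremath{\mathbb R}}
\def\ZZ{\ensuremath{\mathbb Z}}
\def\ZT{\ensuremath{\mathbb T}}
\def\ZI{\ensuremath{\mathbb I}}

\begin{document}
\title[On the convergence of hyperbolic sums]{On the convergence of hyperbolic
sums of multiple Haar and Fourier series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in every dimension, the maximal hyperbolic cross multiplier is
dominated in $L^p$, $1<p<\infty$, by the $\ell^q$ Littlewood--Paley function
for each $q<2$. The same holds for Fourier sums over any increasing sequence of
dyadic staircase regions. For multiple Haar series only a logarithmic correction
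of the square function is needed. The endpoint $q=2$ is not obtained.
\end{abstract}
\maketitle

\section{Introduction}

Fourier series of $L^2$ functions of one variable converge almost everywhere
(Carleson \cite{Car}). In several variables the answer depends on the regions of
summation. C.~Fefferman proved convergence for the dilates of a polygon
\cite{Fef1} and divergence for unrestricted rectangles \cite{Fef2}. For multiple
Haar series the rectangular sums are averages, so they are controlled by the
strong maximal function \cite{JMZ}.

The natural regions for functions of mixed smoothness are the hyperbolic crosses
(see \cite{DTU}). Their smooth form is given by the operators
\begin{equation}\label{v1}
T_tf(x)=\int_{\ZR^d}\varphi(t\,\xi_1\cdots\xi_d)\,\widehat f(\xi)\,
e^{2\pi i x\cdot\xi}\,d\xi,\qquad t>0,
\end{equation}
where $\varphi\in C_c^\infty(\ZR)$. Means of this kind were studied by El-Kohen
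\cite{ElK} and Carbery \cite{Carb}. The operators $T_t$ are uniformly bounded on
$L^p$, $1<p<\infty$, by the Marcinkiewicz theorem. Dappa and Trebels \cite{DT}
and Seeger and Wright \cite{SW} asked whether $\sup_t|T_tf|$ satisfies $L^p$
bounds. This cannot follow from the size conditions on the symbol alone, by the
example of Christ, Grafakos, Honz\'ik and Seeger \cite{CGHS}. Saari and Thiele
\cite{ST} obtained a bound in the plane when the parameter $t$ depends regularly
on the point.

\begin{OldTheorem}[Saari, Thiele]\label{OT1}
Let $d=2$, $L>0$, and let $t:\ZR^2\to[L^2,\infty)$ satisfy
$|t(x)-t(y)|\le\max\{L^2,L|x-y|\}$. Then the operator
$f\mapsto T_{t(x)}f(x)$, with $|\xi_1\xi_2|$ in place of $\xi_1\xi_2$ in
(\ref{v1}), is bounded on $L^p(\ZR^2)$, $1<p<\infty$.
\end{OldTheorem}

We impose no condition on $t(x)$, and we work in every dimension. Let us start
with Haar series. For a dyadic interval $I\subset\ZR$ let $h_I$ be equal to $1$
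on the left half of $I$, to $-1$ on the right half, and to $0$ elsewhere. For a
dyadic rectangle $R=I_1\times\dots\times I_d$ put
$h_R(x)=h_{I_1}(x_1)\cdots h_{I_d}(x_d)$. Given a real polynomial
\begin{equation}\label{v2}
f=\sum_{n=1}^{\nu}a_nh_{R_n},\qquad a_n\neq0,
\end{equation}
with distinct rectangles $R_n$, we write
\begin{equation*}
f^*=\max_{1\le n\le\nu}\Big|\sum_{l=1}^na_lh_{R_l}\Big|,\qquad
\sigma f=\Big(\sum_{n}a_n^2\,\ZI_{R_n}\Big)^{1/2},\qquad
Nf=\sum_n\ZI_{R_n},
\end{equation*}
where $\ZI_E$ is the indicator of $E$. The order of the terms is important, as
the following theorem from \cite{NiUl} shows. Karagulyan \cite{Kar} extended it
to general tree-systems in his proof of the unboundedness of maximal directional
Hilbert transforms.

\begin{OldTheorem}[Nikishin, Ul'yanov]\label{OT2}
For each $m$, the dyadic intervals $I\subset[0,1)$ with $|I|>2^{-m}$ can be so
ordered that $f=\sum_Ih_I$ satisfies $f^*\ge m/3$ almost everywhere on $[0,1)$.
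\end{OldTheorem}

We call the polynomial (\ref{v2}), or an infinite series of this form,
\emph{admissible} if
\begin{equation}\label{v3}
R_l\supsetneq R_n\quad\Longrightarrow\quad l<n.
\end{equation}
Hyperbolic summation, that is, summation in the order of decreasing volume, is
admissible. Condition (\ref{v3}) places no restriction on the order of two
rectangles that cross each other. In particular, rectangles of equal volume may
be ordered arbitrarily.

In Theorem \ref{OT2} we have $Nf=m$ and $\sigma f=\sqrt m$ on $[0,1)$, so a
general order can cost the factor $\sqrt m$. Our first theorem says that an
admissible order costs at most a power of $\log m$. The bound does not depend on
the number of terms, scales or partial sums.

\begin{theorem}\label{T1}
If the polynomial (\ref{v2}) is admissible and $Nf\le m$ everywhere, then
\begin{equation*}
\|f^*\|_p\le c(p,d)\,\big(\log(m+1)\big)^{(d-1)/2}\,\|f\|_p,\qquad 1<p<\infty.
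\end{equation*}
\end{theorem}

To remove the restriction on $Nf$ we use the corrected square function
\begin{equation*}
\sigma_\alpha f(x)=\bigg(\sum_{n:\,x\in R_n}a_n^2\,
\log^\alpha\frac{e\,\sigma f(x)}{|a_n|}\bigg)^{1/2}.
\end{equation*}

\begin{theorem}\label{T2}
Let $\alpha>d-1$ and $0<p<\infty$. Every admissible polynomial satisfies
\begin{equation}\label{v4}
\|f^*\|_p\le c(p,d,\alpha)\,\|\sigma_\alpha f\|_p,
\end{equation}
and consequently
\begin{equation}\label{v5}
\|f^*\|_p\le c(p,d,q)\,\Big\|\Big(\sum_n|a_n|^q\,\ZI_{R_n}\Big)^{1/q}\Big\|_p,
\qquad 0<q<2.
\end{equation}
An admissible series whose rectangles lie in a fixed cube converges almost
everywhere, provided that
\begin{equation}\label{v6}
\sum_na_n^2\log^\alpha\big(e+1/|a_n|\big)\,\ZI_{R_n}(x)<\infty
\quad\text{almost everywhere.}
\end{equation}
\end{theorem}

By Theorem \ref{OT2}, inequality (\ref{v5}) is false for every $q>1$ if
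(\ref{v3}) is dropped. It is false for every $q>2$ even under (\ref{v3}), as one
sees from a sum of Rademacher functions.

We now pass to trigonometric series. For $k\in\ZZ_+^d$ and $f\in L^1(\ZT^d)$,
$\ZT=\ZR/\ZZ$, let $\delta_kf$ be the part of the Fourier series of $f$ with
frequencies $[2^{k_i-1}]\le|n_i|<2^{k_i}$, $i=1,\dots,d$. A subset $G$ of
$\ZZ_+^d$ or of $\ZZ^d$ is a \emph{lower set} if, together with $k$, it contains
every index which is coordinatewise not greater than $k$. The lower sets
$\{k_1+\dots+k_d\le n\}$ give the step hyperbolic sums.

\begin{theorem}\label{T3}
Let $1<p<\infty$, $1<q<2$, and let $G_1\subset G_2\subset\dots$ be finite lower
sets with union $\ZZ_+^d$. Then
\begin{equation}\label{v7}
\Big\|\sup_n\Big|\sum_{k\in G_n}\delta_kf\Big|\Big\|_{L^p(\ZT^d)}
\le c(p,d,q)\,\Big\|\Big(\sum_k|\delta_kf|^q\Big)^{1/q}\Big\|_{L^p(\ZT^d)}.
\end{equation}
If the right side is finite, then $\sum_{k\in G_n}\delta_kf\to f$ almost
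everywhere.
\end{theorem}

Fix $\beta\in C_c^\infty(\ZR)$ supported in $1/2\le|\xi|\le2$ with
$\sum_{j\in\ZZ}\beta(2^{-j}\xi)=1$ for $\xi\ne0$. For $k\in\ZZ^d$ define
$\psi_k$ by $\widehat\psi_k(\xi)=\prod_i\beta(2^{-k_i}\xi_i)$.

\begin{theorem}\label{T4}
Let $1<p<\infty$ and $1<q<2$. If $\widehat f$ is smooth and has compact support
disjoint from the coordinate hyperplanes, then
\begin{equation}\label{v8}
\Big\|\sup_{t>0}|T_tf|\Big\|_p\le c(p,d,q,\varphi,\beta)\,
\Big\|\Big(\sum_{k\in\ZZ^d}|\psi_k*f|^q\Big)^{1/q}\Big\|_p.
\end{equation}
\end{theorem}

For $q=2$ the right side of (\ref{v8}) is equivalent to $\|f\|_p$, so that case
is exactly the question of \cite{DT} and \cite{SW}. We do not prove it, and our
results therefore fall short of a full answer. They give the whole range below
this endpoint, and for Haar series they come within the logarithm in (\ref{v4}).

The general lemma of Christ and Kiselev \cite{CK} yields (\ref{v7}) with the
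right side $(\sum_k\|\delta_kf\|_p^q)^{1/q}$, and only when $q<p$. In that range
this quantity is larger than ours, by Minkowski's inequality. Their argument
applies to any order of the blocks, so by Theorem \ref{OT2} it cannot give
estimates like (\ref{v5}).

The proofs rest on Lemma \ref{L2}. On the rectangle $R_n$, the $n$th partial sum
is an average of $f$ plus $d$ martingales, one for each variable, and each of
them starts only below the corresponding side of $R_n$. We estimate these
martingales by the method of Grafakos, Honz\'ik and Seeger \cite{GHS}, which is
based on the inequality of Chang, Wilson and Wolff \cite{CWW}.

\section{Auxiliary lemmas}

We write $A\lesssim B$ if $A\le cB$ with a constant depending only on the fixed
parameters. Let $M$ be the maximal operator over dyadic rectangles. It is
bounded on $L^p(\ell^q)$ for $1<p,q<\infty$, by iteration of the
Fefferman--Stein inequality \cite{FS}, and so is its non-dyadic version. A
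weight $w$ belongs to $A_2$ if
\begin{equation*}
[w]=\sup_R\frac1{|R|^2}\int_Rw\int_Rw^{-1}<\infty,
\end{equation*}
the supremum being taken over dyadic rectangles. We use the following standard
facts, in which all constants depend only on an upper bound for $[w]$ and on
$d$.

\smallskip
(a) If some of the variables are fixed, then for almost all their values $w$ is
an $A_2$ weight in the remaining variables, with constant at most $[w]$.

(b) The operator $M$ is bounded on $L^2(w)$, and the norms of $f$ and $\sigma f$
in $L^2(w)$ are equivalent.

(c) If $d=1$, then $w(E)\le c\,(|E|/|I|)^\delta w(I)$ for every dyadic interval
$I$ and every $E\subset I$, with some $\delta>0$.

(d) (Extrapolation, \cite[Theorem 3.9]{CMP}.) If a family of pairs $(F,H)$ of
nonnegative functions satisfies $\|F\|_{L^2(w)}\lesssim\|H\|_{L^2(w)}$ for every
$w\in A_2$, then $\|F\|_p\lesssim\|H\|_p$ for $1<p<\infty$, uniformly over the
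family.
\smallskip

The first lemma is one-dimensional.

\begin{lemma}\label{L1}
Let $I_1,\dots,I_\nu$ be dyadic intervals, not necessarily distinct, and let
$u_n$ be a real linear combination of finitely many $h_J$ with $J\subset I_n$.
Suppose that $\sigma u_n\le V$ for all $n$. Then for any $w\in A_2$ and any
integer $m\ge1$,
\begin{equation}\label{u1}
\int_{\{\sum_n\ZI_{I_n}\le m\}}\max_n|u_n|^2\,w\lesssim\log(m+1)\int V^2w.
\end{equation}
\end{lemma}

\begin{proof}
Number the intervals so that their lengths do not increase, and let $r(n)$ be
the number of indices $l\le n$ with $I_l\supseteq I_n$. If $l<n$ and $I_l$ meets
$I_n$, then $I_l\supseteq I_n$ and $r(l)<r(n)$. So intervals with the same value
of $r$ are disjoint, and the polynomials
\begin{equation*}
U_r=\sum_{n:\,r(n)=r}u_n
\end{equation*}
satisfy $\sigma U_r\le V$. If a point of $I_n$ belongs to at most $m$ of the
intervals, then $r(n)\le m$. Thus on the domain of integration in (\ref{u1}) we
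have
\begin{equation*}
\max_n|u_n|\le W:=\max_{1\le r\le m}U_r^\sharp,\qquad
U^\sharp(x)=\sup_{I\ni x}\frac1{|I|}\Big|\int_IU\Big|.
\end{equation*}

Let $Q$ be a maximal dyadic interval on which the average of $U_r$ exceeds
$\lambda$ in modulus, and let $Q'$ be its parent. The average over $Q'$ is at
most $\lambda$ in modulus. The Chang--Wilson--Wolff inequality \cite{CWW} says
that the subset of $Q'$ on which the dyadic martingale started at $Q'$ moves by
more than $\lambda$, while its square function stays at most
$\varepsilon\lambda$, has measure at most $2e^{-1/(2\varepsilon^2)}|Q'|$.
Together with (c) this gives
\begin{equation*}
w\{x\in Q:\,U_r^\sharp>2\lambda,\ V\le\varepsilon\lambda\}
\le c_1e^{-c_2/\varepsilon^2}w(Q).
\end{equation*}
Summing over $Q$, and then over $r\le m$, we get
\begin{equation*}
w\{W>2\lambda\}\le c_1m\,e^{-c_2/\varepsilon^2}\,w\{W>\lambda\}
+w\{V>\varepsilon\lambda\}.
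\end{equation*}
Choose $\varepsilon$ so that $c_1me^{-c_2/\varepsilon^2}\le1/8$ and
$\varepsilon^{-2}\lesssim\log(m+1)$. Integration against $2\lambda\,d\lambda$
gives
\begin{equation*}
\frac14\int W^2w\le\frac18\int W^2w+\varepsilon^{-2}\int V^2w.
\end{equation*}
The function $W$ is bounded and has compact support, so (\ref{u1}) follows.
\end{proof}

Let $d\ge2$ and let $f$ be the polynomial (\ref{v2}). Denote the sides of $R_n$
by $I_n^1,\dots,I_n^d$. When an index $i$ is fixed, we write $x=(x_i,x')$ and
$R_n=I_n^i\times R_n'$, and $M'$ stands for the dyadic strong maximal operator
in $x'\in\ZR^{d-1}$. For a dyadic interval $J$ we define the section
\begin{equation*}
f_{i,J}(x')=\sum_{n:\,I_n^i=J}a_nh_{R_n'}(x'),
\end{equation*}
keeping the order of the terms. If $f$ is admissible, then so is $f_{i,J}$. Put
\begin{equation}\label{u2}
V_i(x)=\Big(\sum_J\ZI_J(x_i)\,\big(M'f_{i,J}^*(x')\big)^2\Big)^{1/2}.
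\end{equation}

\begin{lemma}\label{L2}
If $f$ is admissible, then for each $n$ and each $x\in R_n$,
\begin{equation}\label{u3}
\sum_{l=1}^na_lh_{R_l}(x)=A_n(x)+\sum_{i=1}^du_{i,n}(x),
\end{equation}
where $|A_n|\le Mf$ and
\begin{equation}\label{u4}
u_{i,n}(x)=\sum_{J\subsetneq I_n^i}b_{i,n,J}(x')\,h_J(x_i),\qquad
|b_{i,n,J}|\le M'f_{i,J}^*\quad\text{on }R_n'.
\end{equation}
\end{lemma}

\begin{proof}
Fix $x\in R_n$ and let $Q^s$ be the half of $I_n^s$ that contains $x_s$. For any
dyadic interval $J$,
\begin{equation}\label{u5}
\frac1{|Q^s|}\int_{Q^s}h_J=
\begin{cases}h_J(x_s),&J\supseteq I_n^s,\\0,&\text{otherwise.}\end{cases}
\end{equation}
Only rectangles $R_l\ni x$ contribute to (\ref{u3}). Each side of such a
rectangle either contains the corresponding side of $R_n$ or is strictly
contained in it.

Let $A_n(x)$ be the sum of the terms with $l\le n$ and $R_l\supseteq R_n$. By
(\ref{v3}) \emph{every} term of $f$ with $R_l\supseteq R_n$ has $l\le n$. Hence,
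by (\ref{u5}), $A_n(x)$ is the average of $f$ over $Q^1\times\dots\times Q^d$,
and $|A_n(x)|\le Mf(x)$.

Each remaining term has a first index $i$ with $I_l^i\subsetneq I_n^i$. Let
$u_{i,n}$ be the sum of the terms with this first index. It has the form
(\ref{u4}) with
\begin{equation*}
b_{i,n,J}(x')=\sum_la_lh_{R_l'}(x'),
\end{equation*}
the sum being taken over those $l\le n$ for which $I_l^i=J$ and
$I_l^s\supseteq I_n^s$ for all $s<i$. By (\ref{u5}), this is the average of a
partial sum of $f_{i,J}$ in the variables $x_1,\dots,x_{i-1}$ over
$Q^1\times\dots\times Q^{i-1}$. The partial sum is a step function, so we may
also average the other variables over small dyadic intervals without changing
the value. Therefore $|b_{i,n,J}(x')|\le M'f_{i,J}^*(x')$.
\end{proof}

The next lemma is the main estimate.

\begin{lemma}\label{L3}
For every admissible polynomial $f$, every integer $m\ge1$ and $1<p<\infty$,
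\begin{equation}\label{u6}
\|f^*\|_p\le c(p,d)\,\big(\log(m+1)\big)^{(d-1)/2}\,
\big\|\sigma f\cdot\big(1+(Nf)^{1/2}\,\ZI_{\{Nf>m\}}\big)\big\|_p.
\end{equation}
\end{lemma}

\begin{proof}
Put $L=\log(m+1)$ and $\Phi(y)=1+y\,\ZI_{(m,\infty)}(y)$. The function $\Phi$ is
nondecreasing. By (d) it suffices to prove that for $w\in A_2$
\begin{equation}\label{u7}
\int_{\ZR^d}(f^*)^2w\lesssim L^{d-1}\int_{\ZR^d}(\sigma f)^2\,\Phi(Nf)\,w,
\end{equation}
with a constant depending only on $d$ and on an upper bound for $[w]$. We argue
by induction on $d$.

At a point $x$, every nonzero partial sum equals a partial sum whose last
rectangle contains $x$. Thus
\begin{equation}\label{u8}
f^*(x)=\max_{n:\,x\in R_n}\Big|\sum_{l=1}^na_lh_{R_l}(x)\Big|.
\end{equation}
If $d=1$, then by (\ref{v3}) the terms that contribute to the $n$th sum in
(\ref{u8}) are exactly those with $R_l\supseteq R_n$. So $f^*\le Mf$ by
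(\ref{u5}), and (\ref{u7}) follows from (b).

Let $d\ge2$. On the set $\{Nf>m\}$ the Cauchy--Schwarz inequality gives
\begin{equation}\label{u9}
(f^*)^2\le Nf\cdot(\sigma f)^2\le(\sigma f)^2\,\Phi(Nf).
\end{equation}
On the complement we use (\ref{u8}) and Lemma \ref{L2}, which give
\begin{equation}\label{u10}
f^*\le Mf+\sum_{i=1}^dW_i,\qquad W_i(x)=\max_{n:\,x\in R_n}|u_{i,n}(x)|.
\end{equation}
The function $Mf$ is estimated by (b).

Fix $i$ and $x'$, and consider the indices $n$ with $x'\in R_n'$. The number of
corresponding intervals $I_n^i$ that contain $x_i$ is $Nf(x)$. By (\ref{u4}),
the function $u_{i,n}(\cdot,x')$ is a combination of Haar functions supported in
$I_n^i$, and its square function is at most $V_i(\cdot,x')$. We apply Lemma
\ref{L1} with the weight $w(\cdot,x')$, which is allowed by (a), and integrate
in $x'$. This gives
\begin{equation}\label{u11}
\int_{\{Nf\le m\}}W_i^2\,w\lesssim L\int_{\ZR^d}V_i^2\,w.
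\end{equation}
Next we fix $x_i$ and apply (b) and the induction hypothesis to the sections,
with the weight $w(x_i,\cdot)$. We obtain
\begin{align*}
\int_{\ZR^d}V_i^2\,w
&=\sum_J\int_J\int_{\ZR^{d-1}}(M'f_{i,J}^*)^2\,w\,dx'\,dx_i\\
&\lesssim L^{d-2}\sum_J\int_J\int_{\ZR^{d-1}}
(\sigma f_{i,J})^2\,\Phi(Nf_{i,J})\,w\,dx'\,dx_i.
\end{align*}
For $x_i\in J$ we have $Nf_{i,J}(x')\le Nf(x)$, and also
\begin{equation*}
\sum_J\ZI_J(x_i)\,\big(\sigma f_{i,J}(x')\big)^2=\big(\sigma f(x)\big)^2.
\end{equation*}
Hence
\begin{equation}\label{u12}
\int_{\ZR^d}V_i^2\,w\lesssim L^{d-2}\int_{\ZR^d}(\sigma f)^2\,\Phi(Nf)\,w.
\end{equation}
Inequalities (\ref{u9})--(\ref{u12}) prove (\ref{u7}).
\end{proof}

In the following lemma the letters $u$ and $\lambda$ denote integer powers of
$2$. The grouping of rectangles by level sets is that of the atomic
decomposition of Chang and R.~Fefferman \cite{CF}.

\begin{lemma}\label{L4}
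Let $\alpha>d-1$ and $P>1$. If $f$ is an admissible polynomial and
$\Omega_u=\{\sigma_\alpha f>u\}$, then
\begin{equation}\label{u13}
|\{f^*>\lambda\}|\le c(P,d,\alpha)\sum_{u\le\lambda}
\Big(\frac u\lambda\Big)^{P-1}|\Omega_u|.
\end{equation}
\end{lemma}

\begin{proof}
Put $\tilde\Omega_u=\{M\ZI_{\Omega_u}>1/2\}$, so that
$|\tilde\Omega_u|\lesssim|\Omega_u|$. Since
$\sigma_\alpha f\ge\sigma f\ge|a_n|$ on $R_n$, there is a largest $u=u(n)$ with
$|R_n\cap\Omega_u|>|R_n|/2$. For this $u$ let $E_n=R_n\setminus\Omega_{2u}$.
Then
\begin{equation}\label{u14}
R_n\subset\tilde\Omega_u,\qquad|E_n|\ge|R_n|/2,\qquad|a_n|\le2u.
\end{equation}
For $s=0,1,2,\dots$ let $B(u,s)$ be the set of indices $n$ with $u(n)=u$ and
\begin{equation}\label{u15}
2^{-2^{s+1}}<\frac{|a_n|}{4u}\le2^{-2^s}.
\end{equation}
These sets form a partition of all the indices. The polynomials
\begin{equation*}
f_{u,s}=\sum_{n\in B(u,s)}a_nh_{R_n},
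\end{equation*}
with the inherited order, are admissible, and $f^*\le\sum_{u,s}f_{u,s}^*$.

Let $x\notin\Omega_{2u}$, and suppose that $\sigma=\sigma f(x)>0$. Then
$\sigma\le2u$ and
\begin{equation*}
\sum_{n:\,x\in R_n}a_n^2\log^\alpha\frac{4u}{|a_n|}
\lesssim\big(\sigma_\alpha f(x)\big)^2+\sigma^2\log^\alpha\frac{4u}\sigma
\lesssim u^2.
\end{equation*}
Together with (\ref{u14}) and (\ref{u15}) this shows that
\begin{equation*}
\sum_{n\in B(u,s)}a_n^2\,\ZI_{E_n}\lesssim2^{-s\alpha}u^2\,\ZI_{\tilde\Omega_u}.
\end{equation*}
Since $\ZI_{R_n}\le2M\ZI_{E_n}$, the Fefferman--Stein inequality yields
\begin{equation}\label{u16}
\|\sigma f_{u,s}\|_r\lesssim2^{-s\alpha/2}\,u\,|\Omega_u|^{1/r}
\quad\text{for each }1<r<\infty.
\end{equation}

Put $K=2^{2^{s+2}}$ and $m=K^2$. The lower bound in (\ref{u15}) gives
$Nf_{u,s}\le Ku^{-2}(\sigma f_{u,s})^2$, whence
\begin{equation*}
(Nf_{u,s})^{1/2}\,\ZI_{\{Nf_{u,s}>m\}}\le\frac{Nf_{u,s}}K
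\le\frac{(\sigma f_{u,s})^2}{u^2}.
\end{equation*}
We apply Lemma \ref{L3} with this $m$, for which $\log(m+1)\lesssim2^s$, and
then (\ref{u16}) with $r=P$ and $r=3P$. We obtain
\begin{align*}
\|f_{u,s}^*\|_P
&\lesssim2^{s(d-1)/2}\big(\|\sigma f_{u,s}\|_P
+u^{-2}\|\sigma f_{u,s}\|_{3P}^3\big)\\
&\lesssim2^{-s(\alpha-d+1)/2}\,u\,|\Omega_u|^{1/P}.
\end{align*}
Since $\alpha>d-1$, the function $F_u=\sum_sf_{u,s}^*$ satisfies
\begin{equation}\label{u17}
\|F_u\|_P^P\lesssim u^P|\Omega_u|,
\end{equation}
and it vanishes outside $\tilde\Omega_u$.

If $u>\lambda$, then $\tilde\Omega_u\subset\tilde\Omega_\lambda$. So outside
$\tilde\Omega_\lambda$ H\"older's inequality gives
\begin{equation*}
(f^*)^P\le\Big(\sum_{u\le\lambda}F_u\Big)^P
\lesssim\sum_{u\le\lambda}\frac\lambda u\,F_u^P.
\end{equation*}
From this and (\ref{u17}) we get
\begin{equation*}
|\{f^*>\lambda\}|\lesssim|\Omega_\lambda|
+\lambda^{-P}\sum_{u\le\lambda}\frac\lambda u\,u^P|\Omega_u|,
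\end{equation*}
which is (\ref{u13}).
\end{proof}

To pass to trigonometric series we compare Haar projections with smooth
frequency projections, as in \cite{GHS} and \cite{JSW}. For $k\in\ZZ^d$ let
$\Delta_k$ be the orthogonal projection onto the closed span of the $h_R$ whose
sides have lengths $2^{-k_1},\dots,2^{-k_d}$. Note that $|\Delta_kg|\le Mg$.

\begin{lemma}\label{L5}
Let $1<p<\infty$ and $1<q<2$. Let $g_k$, $k\in\ZZ^d$, be Schwartz functions,
only finitely many of them nonzero, with $\widehat g_k$ supported in
\begin{equation}\label{u18}
\{\xi:\,2^{k_i-3}\le|\xi_i|\le2^{k_i+3},\ i=1,\dots,d\}.
\end{equation}
Then for any increasing sequence of lower sets $G_n\subset\ZZ^d$,
\begin{equation*}
\Big\|\sup_n\Big|\sum_{k\in G_n}g_k\Big|\Big\|_p
\le c(p,d,q)\,\Big\|\Big(\sum_k|g_k|^q\Big)^{1/q}\Big\|_p.
\end{equation*}
\end{lemma}

\begin{proof}
We first restate (\ref{v5}). List the rectangles of a Haar polynomial $f$
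according to the first $n$ for which their index $k$ belongs to $G_n$, placing
last those for which there is no such $n$. Break ties by the value of
$k_1+\dots+k_d$, and the remaining ties arbitrarily. This order is admissible,
and each $\sum_{k\in G_n}\Delta_kf$ is a partial sum in it. Hence (\ref{v5}),
which is deduced from Lemma \ref{L4} in the next section, gives
\begin{equation}\label{u19}
\Big\|\sup_n\Big|\sum_{k\in G_n}\Delta_kf\Big|\Big\|_p
\lesssim\Big\|\Big(\sum_k|\Delta_kf|^q\Big)^{1/q}\Big\|_p.
\end{equation}
Taking real and imaginary parts, we may allow complex $f$. The inequality also
extends to every $f\in L^2$ with finitely many nonzero $\Delta_kf$. Indeed, keep
only the rectangles that meet a given ball, and let the ball expand.

Take a Schwartz function $\chi$ on $\ZR$ such that $\widehat\chi=1$ for
$1/8\le|\xi|\le8$ and $\widehat\chi$ is supported in $1/16\le|\xi|\le16$. Put
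$\chi_k(x)=\prod_i2^{k_i}\chi(2^{k_i}x_i)$, so that $g_k=\chi_k*g_k$. For
$s\in\ZZ^d$ write $|s|=\sum_i|s_i|$. We claim that
\begin{equation}\label{u20}
\|\Delta_{k+s}(\chi_k*g)\|_2\lesssim2^{-|s|/2}\|g\|_2,\qquad g\in L^2.
\end{equation}
The operator is a tensor product, so it is enough to take $d=1$. For $s\ge0$,
Poincar\'e's inequality on the intervals of length $2^{-k-s}$ gives
\begin{equation*}
\|\Delta_{k+s}(\chi_k*g)\|_2\lesssim2^{-k-s}\|(\chi_k*g)'\|_2
\lesssim2^{-s}\|g\|_2.
\end{equation*}
For $s<0$ we pass to the adjoint. A function $v=\Delta_{k+s}v$ is constant on
the dyadic intervals of length $2^{-k-s-1}$, and so
\begin{equation*}
\|v(\cdot+y)-v\|_2\lesssim(2^{k+s}|y|)^{1/2}\|v\|_2.
\end{equation*}
Integrating this against $|\chi_k(y)|$ and using $\int\chi=0$, we get the bound
$2^{s/2}$. This proves (\ref{u20}).

By the Fefferman--Stein inequality, the operator
$(g_k)\mapsto(\Delta_{k+s}(\chi_k*g_k))$ is bounded on $L^{p_0}(\ell^{q_0})$,
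uniformly in $s$, for all $1<p_0,q_0<\infty$. By (\ref{u20}) its norm on
$L^2(\ell^2)$ is $O(2^{-|s|/2})$. Interpolation gives a number
$\gamma=\gamma(p,q)>0$ such that
\begin{equation}\label{u21}
\Big\|\Big(\sum_k|\Delta_{k+s}g_k|^q\Big)^{1/q}\Big\|_p
\lesssim2^{-\gamma|s|}\,\Big\|\Big(\sum_k|g_k|^q\Big)^{1/q}\Big\|_p.
\end{equation}

Put $f_s=\sum_k\Delta_{k+s}g_k$. By (\ref{u20}) the series
$g_k=\sum_s\Delta_{k+s}g_k$ converges absolutely almost everywhere. Therefore
\begin{equation*}
\sum_{k\in G_n}g_k=\sum_{s\in\ZZ^d}\ \sum_{l\in G_n+s}\Delta_lf_s.
\end{equation*}
For each $s$ the translates $G_n+s$ form an increasing sequence of lower sets.
It remains to apply (\ref{u19}) to $f_s$, use (\ref{u21}), and sum over $s$.
\end{proof}

\section{Proof of theorems}

\begin{proof}[Proof of Theorem \ref{T1}]
The set $\{Nf>m\}$ is empty. So the theorem follows from Lemma \ref{L3} and the
Littlewood--Paley inequality $\|\sigma f\|_p\lesssim\|f\|_p$.
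\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Take $P=p+2$ in Lemma \ref{L4}, multiply (\ref{u13}) by $\lambda^p$, and sum
over all integer powers $\lambda$ of $2$. We get
\begin{equation*}
\|f^*\|_p^p\lesssim\sum_uu^p|\Omega_u|\sum_{\lambda\ge u}\frac u\lambda
\lesssim\|\sigma_\alpha f\|_p^p,
\end{equation*}
which is (\ref{v4}). If $q<2$, then $y^2\log^\alpha(e/y)\lesssim y^q$ for
$0<y\le1$. Hence
\begin{equation*}
(\sigma_\alpha f)^2\lesssim(\sigma f)^{2-q}\sum_n|a_n|^q\,\ZI_{R_n}
\le\Big(\sum_n|a_n|^q\,\ZI_{R_n}\Big)^{2/q},
\end{equation*}
and (\ref{v5}) follows on taking $\alpha=d$.

Now consider an admissible series satisfying (\ref{v6}). Its square function
$\sigma$ is finite almost everywhere. By (\ref{v6}) the functions
\begin{equation*}
\rho_n(x)=\bigg(\sum_{l>n:\,x\in R_l}a_l^2
\log^\alpha\frac{e\,\sigma(x)}{|a_l|}\bigg)^{1/2}
\end{equation*}
are finite and tend to zero almost everywhere. They vanish outside a fixed cube,
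so they also tend to zero in measure. For $n'>n$ the polynomial
$g=\sum_{n<l\le n'}a_lh_{R_l}$ is admissible, and $\sigma_\alpha g\le\rho_n$.
Applying Lemma \ref{L4} with $P=2$ and letting $n'\to\infty$, we obtain
\begin{equation*}
\Big|\Big\{\sup_{n'>n}\Big|\sum_{n<l\le n'}a_lh_{R_l}\Big|>\lambda\Big\}\Big|
\lesssim\sum_{u\le\lambda}\frac u\lambda\,|\{\rho_n>u\}|.
\end{equation*}
For each $\lambda$ the right side tends to zero as $n\to\infty$, by dominated
convergence. Thus the partial sums form a Cauchy sequence almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Take a nonzero Schwartz function $\theta$ on $\ZR$ whose Fourier transform is
nonnegative and supported in $[1/8,1/4]$. Then $|\theta|\ge c>0$ on
$[-1/2,1/2]$. Put $\Theta(x)=\prod_i\theta(x_i)$. For every periodic function
$F$,
\begin{equation}\label{p1}
\|F\|_{L^p(\ZT^d)}\lesssim\|\Theta F\|_{L^p(\ZR^d)}\lesssim\|F\|_{L^p(\ZT^d)}.
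\end{equation}
For $k\in\ZZ_+^d$ the Fourier transform of $\Theta\,\delta_kf$ is supported in
the set (\ref{u18}). Extend $G_n$ to the lower set of all $k\in\ZZ^d$ whose
coordinatewise positive part belongs to $G_n$.

Let $0\le n_0<n_1$, with $G_0=\varnothing$. We apply Lemma \ref{L5} with
$g_k=\Theta\,\delta_kf$ for $k\in\ZZ_+^d\cap(G_{n_1}\setminus G_{n_0})$ and
$g_k=0$ otherwise. Using (\ref{p1}) and letting $n_1\to\infty$, we get
\begin{equation*}
\Big\|\sup_{n>n_0}\Big|\sum_{k\in G_n\setminus G_{n_0}}\delta_kf\Big|
\Big\|_{L^p(\ZT^d)}
\lesssim\Big\|\Big(\sum_{k\notin G_{n_0}}|\delta_kf|^q\Big)^{1/q}
\Big\|_{L^p(\ZT^d)},
\end{equation*}
where $k$ runs through $\ZZ_+^d$. For $n_0=0$ this is (\ref{v7}). If the right
side of (\ref{v7}) is finite, then the right side here tends to zero as
$n_0\to\infty$. So the sums converge almost everywhere and in $L^p$. Their limit
has the same Fourier coefficients as $f$, and therefore equals $f$.
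\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
As in \cite{ST}, we split $T_t$ into a sum of dyadic blocks and a remainder that
is controlled by square functions. Write $\langle k\rangle=k_1+\dots+k_d$ and
$t=2^{-n}r$ with $n\in\ZZ$ and $1\le r\le2$. Then
\begin{equation}\label{p2}
T_tf=\varphi(0)\sum_{\langle k\rangle\le n}\psi_k*f+B_{n,r}f,
\end{equation}
where $B_{n,r}$ is the multiplier operator with symbol
\begin{equation*}
b_{n,r}(\xi)=\sum_k\widehat\psi_k(\xi)
\Big(\varphi(2^{-n}r\,\xi_1\cdots\xi_d)
-\varphi(0)\,\ZI_{\{\langle k\rangle\le n\}}\Big).
\end{equation*}
Only finitely many of the functions $\psi_k*f$ are nonzero. Lemma \ref{L5}
bounds the $L^p$ norm of the supremum over $n$ of the first term in (\ref{p2})
by the right side of (\ref{v8}). For large $n$ the sum in that term equals $f$,
so the lemma bounds $\|f\|_p$ in the same way.

On the support of $\widehat\psi_k$ we have
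$2^{\langle k\rangle-d}\le|\xi_1\cdots\xi_d|\le2^{\langle k\rangle+d}$. There
the expression in parentheses is $O(2^{-|n-\langle k\rangle|})$, and the same is
true after applying any fixed number of the operators $\xi_i\partial_{\xi_i}$
and $\partial_r$. Consequently, for any choice of signs, the symbols
$\sum_n\pm b_{n,r}$ and $\sum_n\pm\partial_rb_{n,r}$ satisfy the conditions of
the Marcinkiewicz multiplier theorem, uniformly in $r$. By Khinchin's inequality
both square functions on the right side of
\begin{equation*}
\sup_{n,r}|B_{n,r}f|\le\Big(\sum_n|B_{n,1}f|^2\Big)^{1/2}
+\int_1^2\Big(\sum_n|\partial_rB_{n,r}f|^2\Big)^{1/2}dr
\end{equation*}
have $L^p$ norm $O(\|f\|_p)$. Together with (\ref{p2}) this proves (\ref{v8}).
\end{proof}

\end{document}
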